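# Reweight and resample: a short proof of private cut approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Liu, Peng, Xu and Zou showed that all cuts of an $n$-vertex graph can be released in polynomial time under $(\varepsilon,\delta)$-edge privacy, with relative error $\gamma$ and additive error $\widetilde O_\delta(n^{13/12+o(1)}/(\varepsilon\gamma^{7/6}))$. We give a short proof of this theorem with the stronger bound $\widetilde O_\delta(n/(\varepsilon\gamma))$. The algorithm repeats one step $\lceil\log_2 n\rceil$ times: it reweights the current synthetic graph by solving a concave program, then resamples the edges independently. The analysis consists of three short lemmas and a Poisson moment calculation.

## 1. Introduction

Let $V$ be a set of $n\ge2$ vertices and $E=\binom V2$ the set of all pairs. A weighted graph is a vector $g\in\mathbb R_{\ge0}^E$. We write $g(S)$ for the weight of the cut $(S,V\setminus S)$.

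Graphs $g,g'$ are *neighbors* if $\|g-g'\|_1\le1$. An algorithm $\mathcal A$ is *$(\varepsilon,\delta)$-private* if, for all neighbors and all events $\mathcal O$,
$$\Pr[\mathcal A(g)\in\mathcal O]\le \exp(\varepsilon)\Pr[\mathcal A(g')\in\mathcal O]+\delta .$$

**Theorem.** *Let $\varepsilon,\gamma\in(0,1]$ and $\delta,\beta\in(0,1/2]$. There is a polynomial-time $(\varepsilon,\delta)$-private algorithm that, given $g\in[0,1]^E$, outputs $h\in\mathbb R^E_{\ge0}$ such that, with probability at least $1-\beta$, simultaneously for all $S\subseteq V$,*
$$|h(S)-g(S)|\le\gamma\, g(S)+O\!\left(\frac{n\,\log^2 n\,\log(n/(\delta\beta))}{\varepsilon\gamma}\right).$$

Taking $g\in\{0,1\}^E$ and $\beta=n^{-c}$ gives the main theorem of Fan et al. [FLP+26] on its whole parameter range, with better dependence on both $n$ and $\gamma$.

### Previous results

Blocki et al. [BBDS12] obtained nearly linear additive error in exponential time. The following polynomial-time bounds are known. They are stated for constant $\varepsilon,\gamma$ and inverse-polynomial $\delta,\beta$.

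| Source | Additive error | Main ingredients |
|---|---|---|
| Aamand et al. [ACD+25] | $n^{5/4+o(1)}$ | Private expander decomposition; the additive-error algorithm of [EKKL20] |
| Fan et al. [FLP+26] | $n^{13/12+o(1)}$ | Spectral amplifiers; a degree-reduction gadget; recursive expander decomposition; private mirror descent |
| Eliáš et al. [EKK+26] | $O(n\log^7n)$ | Multiplicative weights on residual graphs; witnesses aggregated from clipped Gaussian samples; a success-charged composition lemma |
| Liu and Meng [LM26] | $O(n\log n)$, with a matching lower bound | Private degree decomposition; confidence sets and priors for the layers; noisily validated Gaussian updates; the exponential mechanism |

### What is new

The contribution is the algorithm and its proof. The error bound itself, $O(n\log^3n)$ in the setting of the table, is weaker than the optimal bound of [LM26].

The proof needs no decomposition of the graph, residual graphs, Gaussian samples, noisy tests, or earlier cut-release algorithm. Two observations replace them.

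1. **One implicit multiplicative update reduces the error by a constant factor**, up to an additive $\widetilde O(n)$ and a small increase in relative error (Lemma 1). The proof compares an optimal semidefinite solution with its entrywise square.
2. **The updated weights are stable enough that sampling edges from them is already private** (Lemma 3 and Section 4). No further noise is needed.

Apart from elementary linear algebra and probability, we use only the ellipsoid method and the following standard matrix Chernoff bound. It is a special case of [Tro12, Theorem 3.6].

**Fact (Tropp).** *Let $Z_1,\dots,Z_m$ be independent random symmetric $n\times n$ matrices with $\mathbb E\exp(Z_i)=I$ for all $i$. Then $\Pr[\lambda_{\max}(\sum_i Z_i)\ge a]\le n\exp(-a)$ for every $a$.*

Several ingredients are borrowed. Stabilizing a cut relaxation with a log-determinant is due to Eliáš, Kapralov, Kulkarni and Lee [EKKL20]. The version with relative slack, and the comparison of optimality conditions on neighboring inputs, appear in [FLP+26]. Our update is an implicit form of private multiplicative weights [HR10]; in optimization, such a step is known as the exponential multiplier method [TB93]. Privacy by sampling from a stable reweighting was used in a different setting in [BSV21]. The moment accounting is that of Rényi privacy [Mir17].

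## 2. The error measure and the algorithm

Products and functions of vectors in $\mathbb R^E$ are taken coordinatewise.

### Tests

For $x\in\mathbb R^E$, let $X$ be the symmetric matrix with $X_{vv}=1$ and $X_{uv}=1-x_{uv}$. We associate $Y$ with $y$, and $X'$ with $x'$, in the same way. Call $x$ a **test** if $X\succeq0$. Tests form a compact convex subset of $[0,2]^E$. We use two properties.

* Twice the indicator vector of a cut is a test: take $X=\sigma\sigma^{\top}$ with $\sigma\in\{\pm1\}^V$. In particular, $0$ is a test.
* If $x$ is a test, so is $2x-x^2$. Its matrix has entries $X_{uv}^2$, so it is a principal submatrix of $X\otimes X\succeq0$. This is Schur's product theorem.

Fix the input $g$. For a graph $h$ and a *slack* $s\in[0,1]$, define
$$\ell_s(h;x,y)=\langle h-g,\,x-y\rangle-s\langle g,\,x+y\rangle,\qquad 
\operatorname{err}_s(h)=\max_{x,y\text{ tests}}\ell_s(h;x,y)\ \ge 0 .$$
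Note that $\ell_s$ is linear in $(x,y)$.

The pairs $(x,0)$ and $(0,x)$ show that every test $x$ satisfies
$$|\langle h-g,x\rangle|\le s\langle g,x\rangle+\operatorname{err}_s(h).$$
Consequently,
$$|h(S)-g(S)|\le s\,g(S)+\tfrac12\operatorname{err}_s(h)\qquad\text{for all }S\subseteq V,\tag{1}$$
$$\langle h,x+y\rangle\le2\langle g,x+y\rangle+2\operatorname{err}_s(h)\qquad\text{for all tests }x,y.\tag{2}$$

### The algorithm

Set
$$R=\lceil\log_2n\rceil,\quad \eta=\frac{\gamma}{3R},\quad \tau=\frac{\eta}{4(4+\ln n)},\quad \rho=\frac{\varepsilon}{2R},\quad k=\frac{2\ln(1/\delta)}{\varepsilon},\quad \lambda=\frac{4k}{\tau}.$$
Then $\eta\le1/3$ and $k\ge1$.

> Start with $h_e=1/n$ for all $e\in E$. For $r=1,\dots,R$, put $t=(3r-2)\eta$ and do the following.
>
> **Reweight.** Over all $x,y$ with $X,Y\succ0$, maximize
> $$\Psi(x,y)=\ell_t(0;x,y)-\tau\sum_{e\in E}h_e\exp\Big(\frac{y_e-x_e}{\tau}\Big)+\lambda\ln\det X+\lambda\ln\det Y .$$
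> At the maximizer, set $w=h\exp((y-x)/\tau)$.
>
> **Resample.** Draw independent $N_e\sim\operatorname{Poisson}(\rho w_e)$, and replace each $h_e$ by $N_e/\rho+1/n$.
>
> After the last round, output $h$.

The function $\Psi$ is strictly concave on a bounded open convex set and tends to $-\infty$ at the boundary. So it has a unique maximizer $(x,y)$, at which its derivative vanishes.

The derivative of the first two terms of $\Psi$ at this point is the linear form $\ell_t(w;\cdot,\cdot)$. Hence, for all tests $x',y'$,
$$\ell_t(w;\,x'-x,\,y'-y)=\lambda\operatorname{tr}\!\big(X^{-1}(X-X')\big)+\lambda\operatorname{tr}\!\big(Y^{-1}(Y-Y')\big).\tag{3}$$
This identity drives both the accuracy proof and the privacy proof.

We will also use
$$\mathbb E\exp(zN)=\exp\big(\mu(\exp(z)-1)\big)\ \text{ for }N\sim\operatorname{Poisson}(\mu),\qquad \exp(z)-1\le z+z^2\ \text{ for }|z|\le1.\tag{4}$$

## 3. Accuracy

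The idea of the first lemma is as follows. The tests $x,y$ are nearly the worst tests for $w$. Replacing them by $2x-x^2$ and $2y-y^2$ doubles their value, except for a quadratic term. So their value is essentially at most that quadratic term. The quadratic term contains the small factor $x-y=\tau\ln(h/w)$.

**Lemma 1 (reweighting contracts the error).** *In each round, with $s=t-\eta$,*
$$\operatorname{err}_t(w)\le\tfrac14\operatorname{err}_s(h)+4\lambda n .$$

*Proof.* Write
$$F=\operatorname{err}_s(h),\qquad A=\ell_t(w;x,y),\qquad B=\langle g,x+y\rangle .$$
Since $\operatorname{tr}(X^{-1}X')\ge0$ and $\operatorname{tr}(Y^{-1}Y')\ge0$, the right side of (3) is at most $2\lambda n$. Thus
$$\operatorname{err}_t(w)\le A+2\lambda n.\tag{5}$$
We may therefore assume $A\ge0$. Each coordinate of $x-y=\tau\ln(h/w)$ has the same sign as the corresponding coordinate of $h-w$. So
$$F\ \ge\ \ell_s(h;x,y)=A+\langle h-w,\,x-y\rangle+\eta B\ \ge\ \eta B.\tag{6}$$

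Next we claim that, for every pair $e$,
$$(w_e-g_e)\ln(h_e/w_e)\le h_e+g_e\ln n.\tag{7}$$
The left side is positive only if $w_e$ lies strictly between $g_e$ and $h_e$. If $g_e<w_e<h_e$, it is at most $w_e\ln(h_e/w_e)\le h_e$. If $h_e<w_e<g_e$, it is at most $g_e\ln(g_e/h_e)\le g_e\ln n$, because $g_e\le1$ and $h_e\ge1/n$. This proves (7).

Now $2x-x^2$ and $2y-y^2$ are tests. By linearity and (5),
$$2A-\ell_t(w;x^2,y^2)\le\operatorname{err}_t(w)\le A+2\lambda n .$$
Therefore
$$
\begin{aligned}
A-2\lambda n&\le\ell_t(w;x^2,y^2)\le\big\langle (w-g)(x-y),\,x+y\big\rangle\\
&\le\tau\,\langle h+g\ln n,\,x+y\rangle&&\text{by (7)}\\
&\le\tau\big((2+\ln n)B+2F\big)&&\text{by (2)}\\
&\le\tau(4+\ln n)F/\eta=F/4&&\text{by (6).}
\end{aligned}
$$
Substituting into (5) completes the proof. ∎

**Lemma 2 (resampling costs little).** *Let $a=\ln(2nR/\beta)$ and $b=n+na/(\eta\rho)$. In each round, conditionally on the past, with probability at least $1-\beta/R$ the resampled graph $\hat h$ satisfies*
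$$\operatorname{err}_{t+2\eta}(\hat h)\le2\operatorname{err}_t(w)+2b .$$

*Proof.* For $e=\{u,v\}$, let $\Pi_e=\frac12(\mathbf 1_u-\mathbf 1_v)(\mathbf 1_u-\mathbf 1_v)^\top$. This is an orthogonal projection, and $\operatorname{tr}(\Pi_eX)=x_e$ for every test $x$.

For $\theta\in\{\eta,-\eta\}$, put
$$\xi_e=\theta N_e-(\exp(\theta)-1)\rho w_e.$$
By (4), $\mathbb E\exp(\xi_e)=1$. Hence $\exp(\xi_e\Pi_e)=I+(\exp(\xi_e)-1)\Pi_e$ has expectation $I$. By Tropp's bound, with probability at least $1-2n\exp(-a)=1-\beta/R$, we have $\sum_e\xi_e\Pi_e\preceq aI$ for both values of $\theta$.

Assume this event, and let $x$ be any test. Taking the trace against $X$ gives $\langle\xi,x\rangle\le an$. By (4),
$$\theta\langle N-\rho w,x\rangle\le\eta^2\rho\langle w,x\rangle+an\qquad(\theta=\pm\eta).$$
Divide by $\eta\rho$ and use $0\le\sum_ex_e/n\le n$ to get
$$|\langle\hat h-w,x\rangle|\le\eta\langle w,x\rangle+b .$$
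So for all tests $x,y$, applying (2) to $w$,
$$
\begin{aligned}
\ell_{t+2\eta}(\hat h;x,y)&\le\ell_t(w;x,y)+\eta\langle w,x+y\rangle-2\eta\langle g,x+y\rangle+2b\\
&\le(1+2\eta)\operatorname{err}_t(w)+2b .
\end{aligned}
$$
Since $\eta\le1/3$, the lemma follows. ∎

**Proof of the error bound.** Let $h^{(r)}$ be the graph after round $r$, and let $F_r=\operatorname{err}_{3r\eta}(h^{(r)})$. Initially $F_0\le2\|h^{(0)}-g\|_1\le n^2$. By Lemmas 1 and 2, with probability at least $1-\beta$,
$$F_r\le\tfrac12F_{r-1}+8\lambda n+2b\qquad(r=1,\dots,R).$$
Since $2^R\ge n$ and $3R\eta=\gamma$, this gives
$$\operatorname{err}_\gamma(h^{(R)})\le n+16\lambda n+4b=O\!\left(\frac{n\log^2n\,\log(n/(\delta\beta))}{\varepsilon\gamma}\right).$$
Now apply (1). ∎

## 4. Privacy

**Lemma 3 (the weights are stable).** *Fix $h$ and $t$. Let $w,w'$ be the reweighted graphs for neighbors $g,g'$, and put $d=\ln(w/w')$. Then*
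$$\|d\|_\infty\le\frac1k\qquad\text{and}\qquad\langle w,d^2\rangle\le\frac1{2k}.$$

*Proof.* Let $(x,y)$ and $(x',y')$ be the two maximizers. Put
$$p=x'-x,\qquad q=y'-y,\qquad m=\max(\|p\|_\infty,\|q\|_\infty).$$
Then $\tau d=p-q$. Adding (3) to the same identity with the two inputs exchanged gives
$$\tau\langle w-w',d\rangle+\lambda D(X,X')+\lambda D(Y,Y')=\big\langle g-g',\,(1+t)p-(1-t)q\big\rangle\le2m,\tag{8}$$
where $D(X,X')=\operatorname{tr}\big((X^{-1}-X'^{-1})(X'-X)\big)$.

Let $M=X^{-1/2}(X'-X)X'^{-1/2}$. Since $X^{-1}-X'^{-1}=X^{-1}(X'-X)X'^{-1}$, we have $D(X,X')=\|M\|_F^2$. Also,
$$(X'-X)_{uv}=(X^{1/2}\mathbf 1_u)^\top M\,(X'^{1/2}\mathbf 1_v).$$
Both vectors in parentheses have length one, because $X$ and $X'$ have unit diagonal. So $D(X,X')\ge\|p\|_\infty^2$, and likewise $D(Y,Y')\ge\|q\|_\infty^2$. Thus (8) yields
$$0\le\tau\langle w-w',d\rangle\le2m-\lambda m^2\le1/\lambda,$$
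where the first inequality holds because $d_e$ has the sign of $w_e-w'_e$.

It follows that $m\le2/\lambda$, and so
$$\|d\|_\infty\le 2m/\tau\le4/(\lambda\tau)=1/k\le1.$$
For $|d_e|\le1$ we have $(w_e-w_e')d_e=w_e(1-\exp(-d_e))d_e\ge w_ed_e^2/2$. Therefore $\langle w,d^2\rangle\le2/(\lambda\tau)=1/(2k)$. ∎

**Proof of privacy.** The output is a function of the transcript of all Poisson counts, so it suffices to show that this transcript is private. Let $P,P'$ be its distributions on neighbors $g,g'$. Both have full support. Draw the transcript from $P$, and let $L=\ln(P/P')$ be its log-likelihood ratio.

The counts before round $r$ determine $h$, so Lemma 3 applies to that round. We have $L=\sum_rL_r$, where, with the $w,w',d,N$ of round $r$,
$$L_r=\sum_e\big(N_ed_e-\rho(w_e-w'_e)\big).$$
By (4) and Lemma 3,
$$
\begin{aligned}
\ln\mathbb E\big[\exp(kL_r)\mid\text{past}\big]&=\rho\sum_ew_e\Big[(\exp(kd_e)-1)+k(\exp(-d_e)-1)\Big]\\
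&\le\rho(k^2+k)\langle w,d^2\rangle\le\rho k .
\end{aligned}
$$
Hence $\mathbb E\exp(kL)\le\exp(R\rho k)=\exp(k\varepsilon/2)$. By Markov's inequality,
$$P(L>\varepsilon)\le\exp(-k\varepsilon/2)=\delta.$$
So every event $\mathcal O$ satisfies
$$P(\mathcal O)\le P(\mathcal O\cap\{L\le\varepsilon\})+\delta\le\exp(\varepsilon)P'(\mathcal O)+\delta.\qquad∎$$

## 5. Running time and finite precision

If $\ln(n/(\delta\beta))/(\varepsilon\gamma)>n$, the empty graph already satisfies the Theorem. So we may assume that $\eta,\tau,\rho,\lambda$, their reciprocals, and $\ln(1/(\delta\beta))$ are at most $\operatorname{poly}(n)$.

Consider the exact algorithm with parameters $\delta/2$ and $\beta/2$. It suffices to simulate it, on every input, within total variation distance $\nu=\min(\delta,\beta)/8$. This adds at most $(1+\exp(\varepsilon))\nu\le\delta/2$ to the second privacy parameter, and at most $\nu$ to the failure probability. Put $\zeta=\nu/(3R)$. Each of the next three steps costs at most $\zeta$ per round.

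**The weights stay polynomially bounded.** We have $\det X,\det Y\le1$, since both matrices have trace $n$. Comparing the maximizer of $\Psi$ with $X=Y=I$ gives
$$\tau\|w\|_1+\lambda|\ln\det X|+\lambda|\ln\det Y|\le\tau\|h\|_1+2n^2.\tag{9}$$
By (4) and Markov's inequality, $\|N\|_1\le2\rho\|w\|_1+\ln(1/\zeta)$ except with probability $\zeta$. In that case $\|h^{(r)}\|_1\le2\|h^{(r-1)}\|_1+\operatorname{poly}(n)$. Since $2^R\le2n$, the total weight then stays below a fixed polynomial. The simulation outputs the empty graph if this bound is ever exceeded.

**The program can be solved accurately.** All eigenvalues of $X$ and $Y$ are at most $n$. By (9), the maximizer therefore lies in the convex body $\{X,Y\succeq2^{-Q}I\}$ for a suitable $Q=\operatorname{poly}(n)$. This body is bounded, contains a ball of constant radius around $X=Y=I$, and has a polynomial-time separation oracle. On it, $\Psi$ and its gradient are bounded by $2^{\operatorname{poly}(n)}$ and can be efficiently approximated.

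The ellipsoid method [GLS88] thus maximizes $\Psi$ to additive error $2^{-j}$ in time $\operatorname{poly}(n,j)$. Since $X,Y\preceq nI$, the log-determinants make $\Psi$ strongly concave with modulus at least $\lambda/n^2$. So $j=\operatorname{poly}(n)$ suffices to compute $\rho w$ within $\ell_1$-distance $\zeta$. This changes the law of $N$ by at most $\zeta$, because $d_{\rm TV}(\operatorname{Poisson}(\mu),\operatorname{Poisson}(\mu'))\le|\mu-\mu'|$.

**The counts can be sampled.** A Poisson variable of polynomially bounded mean can be sampled within total variation distance $\zeta/n^2$ in polynomial time, by tabulating its distribution function.

This completes the proof of the Theorem. ∎

## References

* **[ACD+25]** A. Aamand, J. Y. Chen, M. Dalirrooyfard, S. Mitrović, Y. Nevmyvaka, S. Silwal, Y. Xu. Breaking the $n^{1.5}$ additive error barrier for private and efficient graph sparsification via private expander decomposition. ICML 2025.
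* **[BBDS12]** J. Blocki, A. Blum, A. Datta, O. Sheffet. The Johnson–Lindenstrauss transform itself preserves differential privacy. FOCS 2012.
* **[BSV21]** M. Boedihardjo, T. Strohmer, R. Vershynin. Private sampling: a noiseless approach for generating differentially private synthetic data. arXiv:2109.14839.
* **[EKK+26]** M. Eliáš, G. Kamath, J. Kulkarni, G. Z. Li, J. Liu, S. Mahabadi, P. Peng, J. Tarnawski, H. Xu, Z. Zou. Polynomial-time differentially private synthetic graph release with nearly-linear additive error. arXiv:2611.06670.
* **[EKKL20]** M. Eliáš, M. Kapralov, J. Kulkarni, Y. T. Lee. Differentially private release of synthetic graphs. SODA 2020.
* **[FLP+26]** C. Fan, J. Liu, P. Peng, H. Xu, Z. Zou. Private approximation of graph spectra and cuts via spectral amplifiers. arXiv:2607.18846.
* **[GLS88]** M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.
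* **[HR10]** M. Hardt, G. N. Rothblum. A multiplicative weights mechanism for privacy-preserving data analysis. FOCS 2010.
* **[LM26]** C. Liu, B. Meng. Tight bounds for differentially private cut release. arXiv:2611.19538.
* **[Mir17]** I. Mironov. Rényi differential privacy. CSF 2017.
* **[TB93]** P. Tseng, D. P. Bertsekas. On the convergence of the exponential multiplier method for convex programming. *Mathematical Programming* 60, 1993.
* **[Tro12]** J. A. Tropp. User-friendly tail bounds for sums of random matrices. *Foundations of Computational Mathematics* 12, 2012. arXiv:1004.4389.
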